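\documentclass[prd,aps,floats,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{How Much of the CMB Quadrupole Can Dark Energy Remove?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The low CMB quadrupole would not be a separate cosmic coincidence if dark energy caused it. We determine how far this is possible without choosing a model. For Gaussian power-law initial conditions we find the exact minimum of each multipole over all late-time contributions, linear or not, that depend on the primordial field within a distance $R$ of us. For a scale invariant spectrum it is the fraction $1-(\ell+1)x^{2\ell}+\ell x^{2\ell+2}$ of the Sachs-Wolfe plateau, where $x$ is $R$ divided by the distance to last scattering. A mechanism that responds only to the region $z<2$ leaves $94\%$ of the Sachs-Wolfe quadrupole. A light scalar field correlated with the curvature escapes this bound. We prove that such a field, evolving freely in the matter era and becoming active at $z\simeq1$, carries enough information to cancel $98\%$ of the Sachs-Wolfe quadrupole, but no more than $14\%$ of any multipole with $\ell\geq4$. In this class of models a strong suppression can occur only at the largest angles.
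\end{abstract}

\maketitle

Two decades of precision cosmology have left the concordance picture in place, together with its puzzles. About $70\%$ of the energy density is dark energy (DE), and the primordial fluctuations are well described by a power law with index $n\simeq0.965$ \cite{planck}. We still do not know why DE came to dominate only at $z\lesssim1$. This is {\it the first cosmic coincidence}.

The lack of large-angle power in the cosmic microwave background (CMB) has also persisted. In terms of $D_\ell=\ell(\ell+1)C_\ell/2\pi$, Planck measures $D_2=226\,\mu{\rm K}^2$, while $\Lambda$CDM predicts $1016\,\mu{\rm K}^2$. A value this low has probability $4.7\%$, and the missing correlations above $60^\circ$ have been traced to $\ell=2,3$ \cite{tyagi}. This may be a fluke, and current data do not significantly favor a primordial cutoff \cite{upadhyay}. If the effect is physical, however, its location at the present Hubble radius is {\it a second cosmic coincidence}. The point was raised by Contaldi {\it et al.} \cite{contaldi} and developed by Melchiorri and Mersini-Houghton \cite{mm}. Both papers left open whether late-time physics could tie the two coincidences together through the integrated Sachs-Wolfe (ISW) effect.

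The question has since been studied one model at a time. The ISW term can be nearly eliminated \cite{hu}, and recent DE models lower the large-angle power relative to $\Lambda$CDM \cite{recent}. Changes of the expansion history at high redshift can interfere destructively with the ordinary Sachs-Wolfe (SW) term \cite{multamaki,das}. Quintessence fluctuations correlated with the curvature can do the same \cite{moroi,gordon}. The work closest to ours is that of Gordon and Hu \cite{gordon}. They explained why a late change of the potential is inefficient at cancelling the SW term, and found numerically that correlated quintessence gives a sharp suppression at $\ell=2$. To our knowledge, no bound on what an arbitrary mechanism can achieve has been given.

In this work we answer two questions: 1) How much power can late-time physics remove, whatever its dynamics and amplitude? 2) Why should the removal be confined to the largest angles? The idea in both cases is that a mechanism can systematically cancel only the part of the SW term that can be predicted from the data available to it.

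Consider a flat universe with conformal time $\eta$, observed from the origin at $\eta_0$. Let the primordial curvature $\zeta$ be Gaussian, with dimensionless spectrum ${\cal P}(k)=A(k/k_p)^{n-1}$ and $0<n<2$. In real spherical harmonics,
\begin{equation}
\zeta_{\ell m}(r)=\int_0^\infty\sqrt{4\pi{\cal P}(k)/k}\;j_\ell(kr)\,dW_{\ell m}(k),
\label{modes}
\end{equation}
where the $dW_{\ell m}$ are independent unit white noises. We take $\ell\geq2$ throughout. The monopole and dipole are independent of these sectors and play no role. We split the observed multipoles as
\begin{equation}
a_{\ell m}=e_{\ell m}+d_{\ell m}.
\label{split}
\end{equation}
The standard part $e_{\ell m}$ is given by Eq.~(\ref{modes}) with a transfer function $\Delta_\ell(k)$ in place of $j_\ell(kr)$. In the SW approximation $e_{\ell m}=-\zeta_{\ell m}(\chi_*)/5$, where $\chi_*$ is the distance to last scattering, and its variance is $C_\ell^{SW}$. The late part $d_{\ell m}$ is {\it any} function of some local data and of random variables independent of $\zeta$. It need not be linear, Gaussian or isotropic.

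We say that a mechanism has {\it reach} $R$ if its data are the values of $\zeta$ at $r<R$. For example, let the Weyl potential be $\Phi=G(\eta)\zeta({\bf x})$, with $G$ constant before a time $\eta_1$ (redshift $z_1$) and arbitrary afterwards. Its ISW term $2\int\Phi'd\eta$ has reach $\chi_1=\eta_0-\eta_1$. More generally, causal physics that starts at $\eta_1$ can use only the state of the ball $r<\chi_1$ at that time. If the fields to which it responds have carried the primordial pattern at speeds up to $c_s$, then
\begin{equation}
R=\chi_1+c_s\eta_1 .
\label{reach}
\end{equation}

Let $g_{\ell m}$ be $e_{\ell m}$ minus its conditional mean given the data. All the data used in this paper are linear in $\zeta$ and separate into $(\ell,m)$ sectors in the same way for every $m$. The $g_{\ell m}$ are therefore independent Gaussians, and they are independent of the data. We call their variance $F_\ell$ the {\it floor}. Every allowed sky has the form
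\begin{equation}
a_{\ell m}=g_{\ell m}+b_{\ell m},\qquad b\ \hbox{independent of}\ g .
\label{decomp}
\end{equation}

Write $N=2\ell+1$ and $\hat C_\ell=\sum_m a_{\ell m}^2/N$. Equation (\ref{decomp}) has three consequences. First,
\begin{equation}
\langle\hat C_\ell\rangle\geq F_\ell ,
\label{mean}
\end{equation}
with equality when $d$ is minus the conditional mean of $e$.

Second, {\it at any observed value $\hat C_\ell\leq F_\ell$, no mechanism has a larger likelihood than a Gaussian sky with spectrum $F_\ell$}. At fixed $b$, the variable $u=N\hat C_\ell/F_\ell$ is a noncentral $\chi^2_N$ with parameter $\lambda=\sum_m b_{\ell m}^2/F_\ell$. The ratio of its density to the central one is
\begin{equation}
e^{-\lambda/2}\sum_{i\geq0}\frac{(\lambda u/4)^i}{i!\,(N/2)_i}
\leq e^{-\lambda(1-u/N)/2},
\label{like}
\end{equation}
because the rising factorial obeys $(N/2)_i\geq(N/2)^i$. This is at most one for $u\leq N$, and averaging over $b$ proves the claim.

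Third, by Anderson's inequality \cite{anderson}, shifting a centered Gaussian vector cannot increase the probability of a symmetric convex set. The probability that a nonnegative quadratic statistic falls below a given value is thus at most its probability for $g$ alone. This covers $\hat C_\ell$ and also the power of a masked map.

We now answer the first question. Define
\begin{equation}
\alpha=\ell+\frac{n-1}{2},\qquad \nu=1-\frac n2 .
\end{equation}
{\it For mechanisms of reach $R$ and any transfer function of finite variance, the floor is exactly}
\begin{equation}
F_\ell=4\pi\!\int_R^\infty\! s\,ds\left[\int_0^\infty\! dk\,\sqrt{\cal P}\,\Delta_\ell\,J_{\alpha-1}(ks)\right]^2 .
\label{general}
\end{equation}
{\it For the SW term, with $x=R/\chi_*\leq1$, this is}
\begin{equation}
F_\ell/C_\ell^{SW}=1-I_{x^2}(\alpha,3-n),
\label{beta}
\end{equation}
{\it where $I$ is the regularized incomplete beta function. For $n=1$,}
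\begin{equation}
F_\ell/C_\ell^{SW}=1-(\ell+1)x^{2\ell}+\ell x^{2\ell+2}.
\label{poly}
\end{equation}

The proof rests on building $\zeta$ outwards from the observer. Since $\alpha+\nu=\ell+1/2$, Sonine's first finite integral (Ref.~\cite{watson}, Sec.~12.11) reads
\begin{multline}
\int_0^r(r^2-s^2)^\nu s^{\alpha-1/2}\sqrt{ks}\,J_{\alpha-1}(ks)\,ds\\
=\sqrt{2/\pi}\;2^\nu\,\Gamma(\nu+1)\,r^{\ell+1}k^{-\nu}j_\ell(kr).
\label{sonine}
\end{multline}
The factor $k^{-\nu}$ is proportional to $\sqrt{{\cal P}/k}$. The Hankel transform, with kernel $\sqrt{ks}\,J_{\alpha-1}(ks)$, is an orthogonal map of $L^2(0,\infty)$. It therefore turns $dW_{\ell m}(k)$ into another unit white noise $d\widetilde W_{\ell m}(s)$, and Eq.~(\ref{modes}) becomes
\begin{equation}
\zeta_{\ell m}(r)=\frac{\cal N}{r^{\ell+1}}\int_0^r(r^2-s^2)^\nu s^{\alpha-1/2}\,d\widetilde W_{\ell m}(s),
\label{volterra}
\end{equation}
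with a constant ${\cal N}$. Representations of this kind are known in probability theory for fractional Brownian fields \cite{malyarenko,fgf}.

Equation (\ref{volterra}) shows that $\zeta_{\ell m}$ at $r<R$ depends only on the noise at $s<R$. It also determines that noise. Indeed, suppose $h\in L^2(0,R)$ is orthogonal to all the kernels with $r<R$. In the variable $\tau=s^2$, the Abel integral of order $\nu+1$ of $\tau^{\alpha/2-3/4}h(\sqrt\tau)$ then vanishes. Abel integrals are injective, so $h=0$.

Now write $e_{\ell m}=\int h_\ell\,d\widetilde W_{\ell m}$, where $h_\ell$ is the Hankel transform of $\sqrt{4\pi{\cal P}/k}\,\Delta_\ell$. By the above, $g_{\ell m}$ is the part of this integral with $s>R$. Hence $F_\ell=\int_R^\infty h_\ell^2\,ds$, which is Eq.~(\ref{general}). For the SW term, $h_\ell^2\propto s^{2\alpha-1}(\chi_*^2-s^2)^{2\nu}$ for $s<\chi_*$ and vanishes beyond. This gives Eqs.~(\ref{beta}) and (\ref{poly}).

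The bound cannot be improved even for the simple histories $\Phi=G(\eta)\zeta$. They produce every $d_{\ell m}=\int_0^{\chi_1}w(r)\zeta_{\ell m}(r)\,dr$ with smooth $w$, and these are dense in the span of the data. For each $\ell$, Eq.~(\ref{poly}) is thus the infimum over such histories of the suppression factor $K_\ell^2$ of Ref.~\cite{contaldi}.

\begin{table}[tb]
\begin{center}
\begin{tabular}{cccccc}
\hline\hline
$z_1$ & $x$ & $F_2/C_2^{SW}$ & $D_2^{\min}$ ($\mu{\rm K}^2$) & $p_{\max}$ & ${\cal L}_{\max}/{\cal L}_{\Lambda}$\\
\hline
1 & 0.245 & 0.99 & 750 & 0.09 & 1.8\\
2 & 0.383 & 0.94 & 710 & 0.10 & 1.9\\
5 & 0.573 & 0.74 & 560 & 0.15 & 2.8\\
10 & 0.694 & 0.52 & 390 & 0.29 & 4.5\\
\hline\hline
\end{tabular}
\end{center}
\caption{The best that a mechanism of reach $\chi_1$ can do for the quadrupole, from Eq.~(\ref{beta}). We use $\Omega_m=0.315$, $H_0=67.4$ km/s/Mpc, $\chi_*=13.87$ Gpc, $n=0.965$ and $A=2.1\times10^{-9}$ at $k_p=0.05\,{\rm Mpc}^{-1}$ \cite{planck}, so that $D_2^{SW}\simeq754\,\mu{\rm K}^2$. The last two columns follow from Eq.~(\ref{like}) for an ideal full sky. They bound the probability of measuring $D_2\leq226\,\mu{\rm K}^2$ and the likelihood of that value relative to $\Lambda$CDM. All entries use the SW approximation.}
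\label{tab}
\end{table}

Table \ref{tab} shows how little room this leaves. A mechanism that responds only to the region $z<2$ can remove the standard ISW term, but only $6\%$ of the SW quadrupole. It can at best double the likelihood of the observed value. Since this holds for every choice of its parameters, it also bounds the Bayes factor from $\hat C_2$ for any prior on them. Bringing the predicted quadrupole down to the observed one requires $x\gtrsim0.8$. By Eq.~(\ref{reach}), this means $z_1\gtrsim20$ if $c_s=0$, or $c_s\gtrsim0.7$ if $z_1=1$. These are the two routes found by example: Ref.~\cite{das} uses a feature at $z\simeq20$--$50$, and Refs.~\cite{moroi,gordon} use a field with $c_s=1$.

One may worry that this conclusion depends on treating last scattering as a thin SW surface. It does not. {\it Let $e_{\ell m}$ be any linear functional of $\zeta_{\ell m}(r)$ at $r\geq r_e$, with variance $C_\ell^e$. If $y=R/r_e$ obeys $y^2\leq1/(1+\nu)$, then}
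\begin{equation}
F_\ell\geq\left(1-\gamma^2y^{2\alpha}\right)C_\ell^e,\qquad
\gamma=\frac1{\alpha\,{\rm B}(\alpha,\nu+1)},
\label{shell}
\end{equation}
{\it where ${\rm B}$ is the beta function.} For $\ell=2$ and $n=1$ the removable fraction is at most $(225/64)y^4\simeq3.5y^4$, close to the leading term $3x^4$ of Eq.~(\ref{poly}).

Adiabatic Green's functions vanish outside the particle horizon \cite{bashinsky}. Everything imprinted on the observed photons before a time $\eta_e$ is therefore of this form, with $r_e=\eta_0-2\eta_e$. This includes the Doppler and early ISW terms. For the whole signal from $z>100$ we have $r_e\simeq11.5$ Gpc, and a mechanism whose reach ends at $z=1$ can remove at most $3\%$ of its quadrupole.

To prove Eq.~(\ref{shell}) we use the standard description of the correlation between past and future by a Hankel operator \cite{helson}. Put $r=Re^u$. By Eq.~(\ref{volterra}), $X(u)=r^{(n-1)/2}\zeta_{\ell m}(r)$ is stationary. After normalization its covariance is $c(u)=\int\kappa(v)\kappa(v+u)\,dv$, where $\kappa$ vanishes for $v<0$ and otherwise
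\begin{equation}
\kappa(v)=e^{-\alpha v}(1-e^{-2v})^\nu=\sum_{j\geq0}\beta_jE_j(v).
\end{equation}
Here $E_j(v)=e^{-(\alpha+2j)v}$ and $\beta_j=(-1)^j\binom{\nu}{j}$, so $\beta_0=1$ and all other $\beta_j$ are negative.

Let $\kappa_u(v)=\kappa(v-u)$ for $u\geq0$, and let $T=-\ln y$. The maps $X(-u)\mapsto\kappa_u$ and $X(T+u)\mapsto\kappa_u$ are isometries into $L^2(0,\infty)$ of the inner and outer data respectively. We have $\langle\kappa_u|E_j\rangle=H_jE_j(u)$ with $H_j={\rm B}(\alpha+j,\nu+1)/2$, and $c(u)=\sum_j\beta_jH_jE_j(u)$ for $u\geq0$. The covariance between inner and outer data is thus $c(T+u+u')=\langle\kappa_u|M|\kappa_{u'}\rangle$, with
\begin{equation}
M=\sum_{j\geq0}\frac{\beta_j\,y^{\alpha+2j}}{H_j}\,|E_j\rangle\langle E_j| .
\end{equation}
The $j$th term has norm $m_jy^{\alpha+2j}$, where $m_0=\gamma$ and
\begin{equation}
\frac{m_{j+1}}{m_j}=\frac{|j-\nu|}{j+1}\,\frac{\alpha+j+\nu+1}{\alpha+j}\,\frac{\alpha+2j}{\alpha+2j+2}.
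\end{equation}
This ratio is below $\nu$ for $j=0$ and below one for $j\geq1$. So $M$ is a positive operator of norm $\gamma y^\alpha$ minus a positive operator of norm at most $\gamma y^\alpha\nu y^2/(1-y^2)\leq\gamma y^\alpha$. Hence $\|M\|\leq\gamma y^\alpha$. This bounds the correlation coefficient of $e_{\ell m}$ with its conditional mean, and Eq.~(\ref{shell}) follows.

Any further term in Eq.~(\ref{split}), with mean power $\epsilon_\ell^2$, lowers $\langle\hat C_\ell\rangle^{1/2}$ by at most $\epsilon_\ell$, by the triangle inequality. For $n=1$, a scale independent drift of the potential before $\eta_1$, of total fractional variation $\delta$, has $\epsilon_\ell\leq6\delta\,(C_\ell^{SW})^{1/2}$. The drift caused by $\Lambda$ at $z>5$ has $6\delta\simeq0.01$.

We turn to the second question. A light scalar field with $c_s=1$ has $R=\eta_0$, so the bounds above say nothing about it. Yet such a field does not bring us all the information within the horizon. Let its perturbation $\phi$ start out proportional to $\zeta$, and let it evolve freely until $\eta_1$. Any part of $\phi$ that is independent of $\zeta$ is already allowed for in $d$. For this part of the paper we take $n=1$, matter domination before $\eta_1$, and the SW approximation with $\chi_*=\eta_0=1$. Then $\phi''+4\phi'/\eta=c_s^2\nabla^2\phi$, and up to a constant factor
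\begin{equation}
\phi_{\bf k}(\eta)=\frac{3j_1(c_sk\eta)}{c_sk\eta}\,\zeta_{\bf k}.
\label{phi}
\end{equation}
In position space, $\phi({\bf x},\eta)$ is the mean of $\zeta$ over the ball of radius $c_s\eta$ centered at ${\bf x}$. The data are now $\zeta$, $\phi$ and $\phi'$ in the ball $r<\chi_1$ at $\eta_1$. The later dynamics is again arbitrary, and Eqs.~(\ref{decomp})--(\ref{like}) still apply.

{\it For $c_s=1$ and $\chi_1<1/2$, the quadrupole floor obeys}
\begin{equation}
F_2\leq(1-2\chi_1)^6\,C_2^{SW}.
\label{quad}
\end{equation}
{\it On the other hand, for $c_s\leq1$ and any $t\leq1/4$ with $\chi_1\leq\sqrt t\leq c_s\eta_1-\chi_1$,}
\begin{equation}
F_\ell\geq\frac{5\pi^2}{8}\,t(1-t)^2\,C_\ell^{SW}\quad\hbox{\it for all }\ell\geq4 .
\label{high}
\end{equation}
{\it For $c_s=1$ and $\chi_1=1/4$, which corresponds to $z_1\simeq1$,}
\begin{gather}
\frac{F_2}{C_2^{SW}}\leq\frac1{64},\qquad 0.22<\frac{F_3}{C_3^{SW}}<0.58,\nonumber\\
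\frac{F_\ell}{C_\ell^{SW}}>0.86\quad(\ell\geq4).
\label{three}
\end{gather}

We begin with the upper bounds, for $c_s=1$. The data determine the solution (\ref{phi}), continued formally past $\eta_1$, in the double cone $r+|\eta-\eta_1|<\chi_1$. In particular they determine it near the origin for $1-2\chi_1<\eta<1$. The relations $(z^{\ell+1}j_\ell)'=z^{\ell+1}j_{\ell-1}$ and $j_\ell(z)\simeq z^\ell/(2\ell+1)!!$ at small $z$ give
\begin{multline}
\left(\frac1\eta\frac{d}{d\eta}\right)^{\ell-1}\left[\eta^{\ell+1}\zeta_{\ell m}(\eta)\right]\\
=\frac{(2\ell+1)!!}{3}\,\eta^3\lim_{r\to0}\frac{\phi_{\ell m}(r,\eta)}{r^\ell},
\label{tidal}
\end{multline}
as distributions in $\eta$. The data therefore fix $r^{\ell+1}\zeta_{\ell m}(r)$ on the shell $1-2\chi_1\leq r\leq1$, up to a polynomial in $r^2$ of degree $\ell-2$. The end points are included by mean square continuity.

For $\ell=2$ the polynomial is a constant, so
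\begin{equation}
\zeta_{2m}(1)-(1-2\chi_1)^3\zeta_{2m}(1-2\chi_1)
\end{equation}
is known. Using it as an estimate of $\zeta_{2m}(1)$ gives Eq.~(\ref{quad}), because the variance of $\zeta_{\ell m}(r)$ does not depend on $r$. For $\ell=3$ and $\chi_1=1/4$ the combination $\zeta_{3m}(1)-\frac34\zeta_{3m}(1/\sqrt2)+\frac18\zeta_{3m}(1/2)$ is known. Covariances at different radii are positive by Eq.~(\ref{volterra}), so $F_3/C_3^{SW}\leq9/16+1/64<0.58$.

For the lower bounds we show that the polynomial is invisible to all the data. Such power laws are analogous to the nonradiative data of the wave equation \cite{cote}. Suppose that, for $\sqrt t\leq r\leq1$, a bounded profile $f(r)$ is a combination of the powers $r^{2i-\ell-1}$ with $0\leq i\leq\ell-2$. We claim that $fY_{\ell m}$ has zero integral over every ball that lies in $r\leq1$ and contains the ball $r\leq\sqrt t$.

Let ${\cal Y}=r^\ell Y_{\ell m}$. Since this polynomial is harmonic and homogeneous, any smooth function $P$ obeys Hobson's identity
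\begin{equation}
{\cal Y}(\nabla)P(|{\bf z}|^2)=2^\ell\,{\cal Y}({\bf z})\,P^{(\ell)}(|{\bf z}|^2).
\label{hobson}
\end{equation}
For any ball put $U({\bf z})=\int_{\rm ball}|{\bf x}-{\bf z}|^{2i-1}d^3x$. Inside the ball $U$ is smooth and spherically symmetric about the center, and $\nabla^{2i+2}U$ is constant. So $U$ is a polynomial of degree $i+1$ in the squared distance from the center. Since $i+1<\ell$, Eq.~(\ref{hobson}) gives ${\cal Y}(\nabla)U=0$ there.

Now subtract the $U$ of the small ball from that of the large one, and apply ${\cal Y}(\nabla)$ under the integral at ${\bf z}=0$. By Eq.~(\ref{hobson}) the integrand becomes a nonzero multiple of $r^{2i-\ell-1}Y_{\ell m}$. Its integral over the region between the two balls therefore vanishes. The integral of $fY_{\ell m}$ over the small ball vanishes by angular averaging, which proves the claim.

Next take the Gaussian variable $Z=\int_0^1s^{3/2-\ell}q(s^2)\,d\widetilde W_{\ell m}(s)$, for a function $q$ to be chosen. By Eq.~(\ref{volterra}), $\langle Z\zeta({\bf x})\rangle={\cal N}f(r)Y_{\ell m}/2$ for $r\leq1$, and $\langle Z^2\rangle=Q/2$, where
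\begin{align}
f(r)&=r^{-\ell-1}\int_0^{r^2}\sqrt{r^2-\tau}\;q(\tau)\,d\tau,\nonumber\\
Q&=\int_0^1\tau^{1-\ell}q(\tau)^2\,d\tau .
\end{align}
Suppose $f$ vanishes for $r<\chi_1$ and has the form just described. Every ball sampled by $\phi$ and $\phi'$ contains the ball $r\leq\sqrt t$, so $Z$ is uncorrelated with all the data. Then $\langle Ze_{\ell m}\rangle=\langle Zg_{\ell m}\rangle$. With $\langle\zeta_{\ell m}^2\rangle={\cal N}^2/[2\ell(\ell+1)]$, the Cauchy-Schwarz inequality gives
\begin{equation}
F_\ell/C_\ell^{SW}\geq\ell(\ell+1)f(1)^2/Q .
\label{cs}
\end{equation}

For $\ell\geq4$ choose $q=(\tau-t)_+^{j-3/2}$ with $j=\lceil\ell/2\rceil$, where the subscript denotes the positive part. Then
\begin{equation}
f={\rm B}(\tfrac32,j-\tfrac12)\,r^{-\ell-1}(r^2-t)_+^{j},
\end{equation}
which is admissible because $j\leq\ell-2$. Put $V=1-t$ and substitute $v=1-t/\tau$ in $Q$. For even $\ell$ we find $Q=V^{\ell-2}/[(\ell-2)t]$. For odd $\ell$,
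\begin{equation}
Q=\int_0^V\frac{v^{\ell-2}\,dv}{1-v}\leq\frac{V^{\ell-1}}{(\ell+\frac12)\,t}.
\label{odd}
\end{equation}
To check this inequality, expand both sides in powers of $V$. It is equivalent to
\begin{equation}
\sum_{i\geq0}V^{i-3/2}\left[i-\tfrac32-\frac{(i-\frac32)^2}{\ell-1+i}\right]\geq0 .
\end{equation}
Each bracket increases with $\ell$ and has the sign of $i-3/2$, so each term also increases with $V$. It is enough to take $\ell=5$ and $V=3/4$. There the two sides of Eq.~(\ref{odd}) are $\ln4-75/64<0.215$ and $81/352>0.230$.

Equation (\ref{cs}) now gives $F_\ell/C_\ell^{SW}\geq c_\ell\,tV^2$, with
\begin{equation}
\frac{c_\ell}{\ell(\ell+1)}=
\begin{cases}
(\ell-2)\,{\rm B}(\frac32,\frac{\ell-1}2)^2, & \ell\ \hbox{even},\\[2pt]
(\ell+\frac12)\,{\rm B}(\frac32,\frac\ell2)^2, & \ell\ \hbox{odd}.
\end{cases}
\end{equation}
Directly, $c_4=5\pi^2/8$. The inequality $\Gamma(b+1)/\Gamma(b+\frac12)>(b+\frac14)^{1/2}$ for $b>0$ \cite{kershaw} implies ${\rm B}(\frac32,b)^2>\pi(4b+1)/[4b^2(2b+1)^2]$. Hence $c_\ell/\pi$ exceeds
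\begin{equation}
\frac{(2\ell-1)(\ell+1)(\ell-2)}{\ell(\ell-1)^2}
\quad\hbox{or}\quad
\frac{(2\ell+1)^2}{2\ell(\ell+1)}
\end{equation}
for even or odd $\ell$ respectively. Both exceed $2$ for $\ell\geq5$. Since $2\pi>c_4$, Eq.~(\ref{high}) is proved. Taking $t=1/4$ gives $45\pi^2/512>0.86$.

For $\ell=3$, $\chi_1=1/4$ and $t=1/4$, choose $q=(\tau-\frac1{16})_+^{1/2}-(\tau-\frac14)_+^{1/2}$. Then
\begin{equation}
f=\frac{\pi}{8r^4}\left[(r^2-\tfrac1{16})_+^2-(r^2-\tfrac14)_+^2\right]
\end{equation}
is admissible, and $f(1)=81\pi/2048$. For $\tau>1/4$ we have $q^2\leq9/[1024(\tau-\frac{13}{64})]$, so
\begin{equation}
Q\leq\ln4-\frac34+\frac9{1024}\int_{1/4}^\infty\frac{d\tau}{\tau^2(\tau-\frac{13}{64})}<0.82 .
\end{equation}
Equation (\ref{cs}) gives $F_3/C_3^{SW}>0.22$, which completes the proof of Eq.~(\ref{three}).

A different sound speed cannot strongly suppress the higher multipoles either. Let $\chi_1\leq1/4$ and $c_s\leq1$. If the reach (\ref{reach}) is at most $0.82$, then Eq.~(\ref{poly}), which increases with $\ell$, exceeds $0.52$ for $\ell\geq4$. Otherwise $c_s\eta_1-\chi_1>0.32$, and Eq.~(\ref{high}) with $\sqrt t=0.32$ gives more than $0.50$. Thus $F_\ell>C_\ell^{SW}/2$ for every $\ell\geq4$ and every $c_s\leq1$.

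It is worth stating what these results leave out. They concern ensembles, and do not exclude a chance cancellation in our own sky \cite{francis}. They do not apply to changes of the primordial spectrum or of the topology, or to mechanisms that absorb the CMB or respond to its own anisotropy. The correlation statistic $S_{1/2}$ is quartic in the map and is not bounded directly. Table \ref{tab} neglects the Doppler, early ISW and reionization terms. Equation (\ref{general}) includes them once a Boltzmann transfer function is inserted, but we have not evaluated it numerically. Finally, Eqs.~(\ref{quad})--(\ref{three}) are proved for a free field in a matter era with $n=1$. The upper bounds among them show that the information needed for a cancellation is present, not that a natural Lagrangian uses all of it.

What then becomes of the second coincidence? The late-time route left open in Refs.~\cite{contaldi,mm} is closed for mechanisms of short reach. No amplitude and no nonlinearity can take them appreciably below the SW plateau. To bring the predicted quadrupole down to the observed value, the new physics must either act by $z\simeq20$ or respond to a field that has carried the primordial pattern across most of the observable universe.

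For a free light field that becomes active at $z\simeq1$, the question of why {\it only} the largest angles are suppressed has an answer. In multipole $\ell$ the field loses $\ell-1$ radial profiles of the curvature, and from $\ell=4$ onwards this loss protects most of the SW power. The sharp feature found numerically in Ref.~\cite{gordon} thus reflects a property of the whole class. The only multipoles that can be strongly suppressed, $\ell=2$ and $3$, are also those that carry the observed anomaly \cite{tyagi}. No length scale is needed beyond the one supplied by the first coincidence. The sign and amplitude of the cancellation, and the first coincidence itself, remain to be explained.

\end{document}
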